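\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[british]{babel}
\usepackage{hyperref}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Ci}{\mathcal{C}}
\newcommand{\oH}{\overline{H}}
\newcommand{\oD}{\overline{D}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propo}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{D}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\title[Sharp height bounds on transverse curves]{Sharp explicit height bounds for points on transverse curves in abelian varieties}
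\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11G50, Secondary 14G40}

\begin{document}

\begin{abstract}
Let $\Ci$ be a transverse curve in an arbitrary abelian variety of dimension $g$. We bound explicitly the height of the points of $\Ci$ that lie in an algebraic subgroup of dimension $r<g$. The main term is $h(\Ci)(\deg\Ci)^{r/(g-r)}$, and we show that this exponent is optimal. This makes the Manin-Dem'janenko Theorem explicit in general. In a power of an elliptic curve we obtain bounds with no additive term, whose constants do not depend on the elliptic curve or on its endomorphism ring.
\end{abstract}
\maketitle

\section{Introduction}

Faltings' proof of the Mordell Conjecture gives no bound for the height of the rational points of a curve. The method of Dem'janenko and Manin (see \cite[\S5.2]{Serre}) gives one when the curve has more independent morphisms to an abelian variety than the Mordell-Weil rank of the latter. Each rational point then lies in a proper algebraic subgroup of the Jacobian, and all \emph{algebraic} points with this property have bounded height. Statements of this kind were proved by Bombieri, Masser and Zannier \cite{BMZ} in tori, by Viada \cite{Via03} in powers of elliptic curves and by R\'emond \cite{Rem05} in abelian varieties. Here we determine how the bound depends on the curve. (An effective form of the Mordell Conjecture has recently been announced; see \cite[\S2.1]{Asi} for a statement. It depends on the field of definition of the points, so it does not bound the sets considered here.)

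All varieties and points are defined over $\overline\Q$, and curves are irreducible. Let $A$ be an abelian variety of dimension $g$ with a symmetric ample line bundle $L$, and put $\chi(L)=L^g/g!$. The N\'eron-Tate height $\hat h$, the degree $\deg\Ci$ and the canonical height $h(\Ci)$ of a curve $\Ci\subset A$ are taken with respect to $L$. We write $h_F(A)$ for the stable Faltings height. The normalisations are given in Section~\ref{prelim}.

\begin{D}
A curve in $A$ is \emph{transverse} if it lies in no translate of a proper abelian subvariety. A point has \emph{rank at most $r$} if it lies in an algebraic subgroup of dimension at most $r$.
\end{D}

The explicit bounds that we know of all require elliptic factors. Let $E$ be an elliptic curve with an equation $y^2=x^3+a_4x+a_6$, where $a_4,a_6$ are algebraic integers. Embed $E^N$ in $\mathbb P_{3^N-1}$ by the Segre map, take $L=\Oo(1)$, and let $h_2(\Ci)$ be the projective height of $\Ci$. For the points of rank at most $r<N$ on a transverse curve, Viada \cite{Via18} proved a bound of the form
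\begin{equation}\label{old}
\hat h(P)\le c_1h_2(\Ci)(\deg\Ci)^{\frac r{N-r}}+c_2(\deg\Ci)^{\frac N{N-r}}+c_3 .
\end{equation}
Checcoli, Veneziano and Viada \cite{CVV} obtained small constants for $r=1$ and $E$ without Complex Multiplication. Veneziano and Viada \cite{VV} extended their method to $r=N-1$ and all $E$. In \cite{VV} the constant $c_1$ grows faster than $N^{N^2}$, and in the CM case it contains powers of the discriminant and of the conductor of $\End(E)$. The constants $c_2$ and $c_3$ always depend on $E$.

Our main theorem holds in every abelian variety.

\begin{thm}\label{main}
Let $\Ci$ be a transverse curve in $A$ and let $1\le r<g$. Every point $P\in\Ci$ of rank at most $r$ satisfies
\[
\hat h(P)\le 12g^2\left(\frac{(12\deg\Ci)^r}{\chi(L)}\right)^{\frac1{g-r}}h(\Ci)+6g\bigl(h_F(A)+3g\log(6g)\bigr)\deg\Ci .
\]
\end{thm}

No invariant of $\End(A)$ appears, and the second term is linear in the degree. In the setting of \cite{VV} we can remove this term, and with it all dependence on $E$.

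\begin{thm}\label{elliptic}
Let $E$ be any elliptic curve, let $\Ci$ be a transverse curve in $E^N$, let $1\le r<N$ and put $\theta=r/(N-r)$. Every point $P\in\Ci$ of rank at most $r$ satisfies:
\begin{enumerate}
\item $\hat h(P)\le 4N^2(4\deg\Ci)^\theta h(\Ci)+6N^2\bigl(h_F(E)+3\log(6N)\bigr)\deg\Ci$;
\item $\hat h(P)\le cN^3(4\deg\Ci)^\theta h_2(\Ci)$, with $c$ an effective absolute constant;
\item $\hat h(P)\le 2^{26}N^{16}(144\deg\Ci)^\theta h(\Ci)$, if $r\ge2$.
\end{enumerate}
\end{thm}

The last two bounds are optimal up to a factor depending only on $N$.

\begin{thm}\label{sharp}
Let $1\le r<N$. There is $c(N)>0$ such that, for every $E$, there are transverse curves $\Ci\subset E^N$ of arbitrarily large degree with a point $P$ of rank at most $r$ satisfying
\[
\hat h(P)\ge c(N)(\deg\Ci)^{\frac r{N-r}}\max\{h(\Ci),h_2(\Ci)\}.
\]
For each of these degrees, $\hat h(P)$ can be taken arbitrarily large.
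\end{thm}

One would like to remove the second term of Theorem~\ref{main} for all $A$ and all $r$, as in Theorem~\ref{elliptic}(3). We do not prove this; see Remark~\ref{rankone} for $r=1$ in the CM case. Note also that the field of definition varies in Theorem~\ref{sharp}, which therefore says nothing about points over a fixed number field.

For such points Theorem~\ref{main} has the following consequence. When $A$ is the Jacobian of $\Ci$, its hypothesis is that of Dem'janenko and Manin.

\begin{cor}
Let $A$ and $A_0$ be abelian varieties over a number field $k$ with $\rank\Hom_k(A,A_0)>\rank A_0(k)$, and let $\Ci$ be a transverse curve in $A$. Then every $P\in\Ci\cap A(k)$ satisfies
\[
\hat h(P)\le \frac{12^gg^2}{\chi(L)}(\deg\Ci)^{g-1}h(\Ci)+6g\bigl(h_F(A)+3g\log(6g)\bigr)\deg\Ci .
\]
\end{cor}

Indeed, some non-zero element of $\Hom_k(A,A_0)$ kills $P$, so $P$ has rank at most $g-1$.

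\medskip

{\it Sketch of the proofs.} In \cite{CVV,Via18,VV} the curve is intersected with an auxiliary translate through $P$, and the Arithmetic B\'ezout Theorem bounds $\hat h(P)$ by a fraction of itself plus known terms. We keep this last step. A suitable translate need not exist with constants independent of $\End(A)$, so we use instead an auxiliary \emph{polarisation} $M$. It has volume about one and is small along the subgroup containing $P$. Siegel's Lemma gives a small section of a power of $M$ with a zero of high order at the origin. Some derivative of this section is non-zero on a translate of $\pm\Ci$ and still has a zero of high order at the point corresponding to $P$. After passing to a quotient of $A$, the cost of differentiating is bounded by the Faltings height alone.

The zero estimate is a simple case of the arguments of Philippon \cite{Phi}, of Ein, K\"uchle and Lazarsfeld \cite{EKL} and of Nakamaye \cite{Nak}. The estimates for derivatives follow Bost's slope method \cite{Bost}. Theorem~\ref{elliptic}(3) also needs a lower bound for $h(\Ci)$ which grows with $h_F(E)$, as in David and Philippon \cite{DP}, and has a small exponent in the degree, as in Galateau \cite{Gal}. We derive it from the Hodge Index Theorem by energy estimates in the spirit of \cite{FRL} and \cite{DKY}.

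\section{Preliminaries}\label{prelim}

We work over a number field $K$, enlarged whenever necessary, over which $A$ is semistable. For a place $v$ we put $n_v=[K_v:\Q_v]/[K:\Q]$, and $\abs\cdot_v$ extends the usual absolute value of $\Q_v$.

\subsection{Polarisations}\label{pol}
By a \emph{class} we mean an element $M$ of $\mathrm{NS}(A)\otimes\Q$, identified with a symmetric $\Q$-line bundle. It has a N\'eron-Tate height $\hat h_M$ and, at each infinite place, a hermitian Riemann form on the tangent space $t_A$. We write $M\le M'$ if $M'-M$ is nef. If $M$ is ample, $\chi(M)$ is the covolume of the period lattice for the Riemann form, and we put $\delta(M)=\chi(M)^{1/\dim A}$.

Let $M$ be ample and let $B$ be an abelian subvariety. The $M$-orthogonal projection $\pi_B$ onto $B$ lies in $\End(A)\otimes\Q$, and $M=\pi_B^*M+(1-\pi_B)^*M$. The second summand is the pull-back of an ample class $M_{A/B}$ on $A/B$. Comparing covolumes gives
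\begin{equation}\label{chi}
\chi(M)=\chi(M|_B)\,\chi(M_{A/B}).
\end{equation}
We call $M$ \emph{balanced} if $\delta(M|_B)\ge\delta(M)$ for every $B\ne0$.

\subsection{Heights on curves}\label{curves}
We use Zhang's adelic line bundles \cite{ZhSmall} on a smooth projective curve $X$. Two nef ones have non-negative intersection number. For a non-zero section $\eta$ we write $\norm\eta_v$ for the supremum norm and put $h(\eta)=\sum_vn_v\log\norm\eta_v$; the same notation is used on $A$. Let $\oH$ be nef of positive degree, and let $\eta$ be a non-zero section of an integrable $\overline G$. The height of $\operatorname{div}\eta$ is $\oH\cdot\overline G+\sum_vn_v\int\log\norm{\eta(x)}_v\,c_1(\oH)_v$, and all points have non-negative height. Hence we have the Arithmetic B\'ezout inequality
\begin{equation}\label{bezout}
\ord_p(\eta)\,h_{\oH}(p)\le\oH\cdot\overline G+h(\eta)\deg H\qquad(p\in X).
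\end{equation}

A class $M$ always carries its canonical metrics $\overline M$, which are nef if $M$ is nef. In that case we define, for a morphism $\psi:X\to A$,
\[
\norm\psi_M^2=\frac{\oH\cdot\psi^*\overline M}{\deg H}.
\]
The Theorem of the Cube is an isometry for the canonical metrics, so this is a non-negative quadratic form in $\psi$. In particular $\norm\cdot_M$ satisfies the triangle inequality. The form is linear and increasing in $M$, and it equals $\hat h_M$ on constant morphisms.

If $f:X\to\Ci\subset A$ is the normalisation, then $h(\Ci)=(f^*\overline L)^2$. The essential minimum $\hat\mu(\Ci)$ is the infimum of the numbers that bound $\hat h$ on an infinite subset of $\Ci$. Zhang's inequality \cite{ZhSmall} reads
\begin{equation}\label{zhang}
\hat\mu(\Ci)\le h(\Ci)/\deg\Ci\le2\hat\mu(\Ci).
\end{equation}
In $E^N$ it also holds for $h_2$ and its essential minimum $\mu_2$. Moreover, with $h_W$ the Weil height, \cite[Section 2]{VV} gives
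\begin{equation}\label{compare}
\abs{\mu_2(\Ci)-\hat\mu(\Ci)}\le NC(E),\qquad C(E)\ll1+h_W(a_4)+h_W(a_6),
\end{equation}
with an absolute implied constant.

\subsection{Minkowski's theorem over $\overline\Q$}
For a non-zero vector $w$ in a hermitian vector bundle $V$ of rank $n$ over $\Oo_K$, put $h(w)=\sum_vn_v\log\norm w_v$. Let $h(V)$ be the height of a generator of $\bigwedge^nV$. Zhang's theorem on successive minima \cite[Theorem 5.2]{ZhPos} (see also \cite{GRSiegel}) provides a basis $w_1,\dots,w_n$ of $V\otimes\overline\Q$ with
\begin{equation}\label{mink}
h(w_1)+\dots+h(w_n)\le h(V)+\tfrac n2\log n.
\end{equation}

\subsection{The Faltings height}
We use Faltings' normalisation $\norm\omega^2=2^{-g}\int\abs{\omega\wedge\overline\omega}$. Bost proved that $h_F(A)\ge-\frac g2\log(2\pi^2)>-\frac32g$ (see the appendix of \cite{GRPer}). R\'emond \cite[Th\'eor\`eme 1.2]{Rem22} proved that $h_F(B)+h_F(A/B)\le h_F(A)$ for every abelian subvariety $B$. So $h_F+\frac32\dim$ is non-negative and does not increase in a quotient. For
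\[
Z(A)=2h_F(A)+6g\log(6g)
\]
it follows that
\begin{equation}\label{Z}
1\le Z(A/B)\le Z(A)\qquad(B\ne A).
\end{equation}

Given an ample class $M$, we put on $t_A$ the norms defined by the N\'eron model at the finite places, and by the Riemann form of $M/\delta(M)$ at the infinite places. The period lattices then have covolume one, so that
\begin{equation}\label{tA}
h(t_A)=h_F(A).
\end{equation}

\subsection{Sections and their Taylor coefficients}\label{taylor}
Let $M$ be a symmetric very ample line bundle. For an integer $k\ge1$ we put $\kappa=k\delta(M)$, so that $H^0(A,M^k)$ has dimension $\kappa^g$. Asymptotic notation in $k$ refers to $k\to\infty$ with all other data fixed.

\begin{lem}\label{basis}
The space $H^0(A,M^k)$ has a basis $(s_i)$ with $\sum_vn_v\log\max_i\norm{s_i}_v\le o(k)$.
\end{lem}
\begin{proof}
Let $(e_i)$ be a basis of $H^0(A,M)$ and put $c=\sum_vn_v\log^+\max_i\norm{e_i}_v$. For $m\ge1$ the sections $[m]^*e_i$ of $M^{m^2}$ have the same norms as the $e_i$ and no common zero. So $\bigoplus_kH^0(A,M^k)$ is a finite module over the ring they generate. Multiplying finitely many generators by monomials in the $[m]^*e_i$, we get a basis for which the sum is at most $ck/m^2+O_m(1)$. The integer $m$ is arbitrary.
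\end{proof}

Put $\gamma_v(m)=1$ for finite $v$ and $\gamma_v(m)=e^{\kappa/5}(3g)^m$ for infinite $v$.

\begin{lem}\label{cauchy}
Let $y\in A(\overline K_v)$. Let $\partial_1,\dots,\partial_g$ be a basis of $t_A\otimes\overline K_v$ made of unit vectors, and orthonormal if $v$ is finite. There are formal coordinates $z$ at $y$, with $\partial/\partial z_i=\partial_i$ at $y$, and a formal trivialisation of $M$ with the following property. The Taylor coefficients $a_\alpha$ of every $s\in H^0(A,M^k)$, viewed in the fibre at $y$, satisfy $\norm{a_\alpha}_v\le\gamma_v(\abs\alpha)\norm s_v$.
\end{lem}
\begin{proof}
Translate $y$ to the origin. Let $v$ be finite. The translate of $M$ extends to the identity component of the N\'eron model. There the model metric is a constant multiple of the canonical one \cite[Chapter 11, \S5]{Lang}, and by semistability this persists under finite extensions. So on the formal group, which is an open unit polydisc, the bundle has a trivialisation of constant norm. The coefficients of a power series are bounded by its supremum on this polydisc.

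Let $v$ be infinite and use the exponential map. Then $s$ becomes an entire function bounded by $\norm s_v\exp(\frac\pi2\kappa\norm{\sum z_i\partial_i}_v^2)$. Apply Cauchy's inequality on $\abs{z_i}\le1/(3g)$, and note that $\pi/18<1/5$.
\end{proof}

Now let $\partial_1,\dots,\partial_g$ be any basis of $t_A$, viewed as invariant derivations. If $\ord_y s\ge\abs\alpha$, then $D^\alpha s(y)=\partial^\alpha s(y)/\alpha!$ does not depend on a trivialisation. It is a coefficient of the homogeneous part of degree $\abs\alpha$ of $s$, which is an intrinsic form on $t_A$. Lemma~\ref{cauchy}, with a linear change of variables at the finite places, gives
\begin{equation}\label{lead}
\norm{D^\alpha s(y)}_v\le\gamma_v(\abs\alpha)\norm s_v\prod_i\norm{\partial_i}_v^{\alpha_i}.
\end{equation}

\section{Bounds for multiplicities and for the height of derivations}

\subsection{A zero estimate}
Let $\phi:X\to A$ be a morphism whose image contains $0$ and generates $A$. Let $S\subset X$ be an infinite set. We denote by $\Psi(\phi,S)$ the set of the morphisms
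\[
\psi=\phi(x_1)-\phi(x_2)+\dots+(-1)^{j-1}\phi(x_j)+(-1)^j\phi,\qquad0\le j<g,\quad x_i\in S.
\]

\begin{lem}\label{zero}
Fix a basis of $t_A$. Let $s$ be a non-zero section of a line bundle on $A$ with $\ord_0s\ge T>0$. There are $\psi\in\Psi(\phi,S)$ and $\alpha$ with $\abs\alpha\le T-T/g$ such that $s$ has order at least $\abs\alpha$ at all points of $\psi(X)$, the section $\eta=\psi^*D^\alpha s$ is non-zero, and
\[
\operatorname{div}\eta\ge\frac Tg\,\phi^{-1}(0),
\]
where $\phi^{-1}(0)$ is the scheme-theoretic fibre.
\end{lem}
\begin{proof}
Put $\sigma_j(x_1,\dots,x_j)=\sum_i(-1)^{i-1}\phi(x_i)$ and $W_j=\sigma_j(X^j)$. The varieties $\{0\}=W_0\subseteq W_1\subseteq\cdots$ are irreducible. If $W_j=W_{j+1}$, the stabiliser of $W_j$ contains $\phi(X)$, and so $W_j=A$. Hence $W_g=A$.

Let $m_j$ be the least order of $s$ at a point of $W_j$. The numbers $\min\{m_j,T\}$ go from $T$ for $j=0$ to $0$ for $j=g$. So for some $j<g$ we have
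\[
m_{j+1}\le\min\{m_j,T\}-T/g.
\]
As $S^{j+1}$ is Zariski dense in $X^{j+1}$, there are $x_1,\dots,x_{j+1}\in S$ such that $s$ has order exactly $m_{j+1}$ at $\sigma_{j+1}(x_1,\dots,x_{j+1})$. Choose $\alpha$ with $\abs\alpha=m_{j+1}$ and $D^\alpha s\ne0$ at this point. Put $\psi=\sigma_{j+1}(x_1,\dots,x_j,\cdot)$. Then $\eta\ne0$. In any local trivialisation, $\partial^\alpha s$ has order at least $m_j-m_{j+1}\ge T/g$ at $y=\sigma_j(x_1,\dots,x_j)\in W_j$. Since $\psi^{-1}(y)=\phi^{-1}(0)$, the lemma follows.
\end{proof}

\subsection{Derivations of small height}
We keep the notation of Section~\ref{taylor}, and write $\mathfrak m$ for the maximal ideal at the origin.

\begin{lem}\label{jets}
If $M$ is balanced and $k$ is large, then $H^0(A,M^k)\to M^k\otimes\Oo_A/\mathfrak m^{\lfloor\kappa/3\rfloor}$ is surjective.
\end{lem}
\begin{proof}
Let $Y$ be a curve through $0$. It generates an abelian subvariety $B$, say of dimension $b$. Since $(b/e)^b<b!$, for large $k$ there is a non-zero section of $M^k|_B$ of order at least $kb\,\delta(M|_B)/e$ at $0$. Apply Lemma~\ref{zero} in $B$ to the normalisation of $Y$ and take degrees. We get
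\[
M\cdot Y\ge e^{-1}\delta(M|_B)\operatorname{mult}_0Y\ge e^{-1}\delta(M)\operatorname{mult}_0Y.
\]
So the Seshadri constant of $M$ at $0$ exceeds $\delta(M)/3$. By \cite[Theorem 5.1.17]{Laz} this constant is the limit of $j_k/k$, where $j_k$ is the largest order of jets at $0$ separated by $M^k$.
\end{proof}

Bounds like the next one go back to Bost \cite{Bost}, with an additional term in $\log\chi(M)$. We need a bound independent of $M$.

\begin{propo}\label{deriv}
If $M$ is balanced, then $t_A\otimes\overline\Q$ has a basis with $h(\partial_i)+\log(3g)\le Z(A)$ for all $i$.
\end{propo}
\begin{proof}
For $g=1$ this follows from \eqref{tA} and Bost's bound. Let $g\ge2$ and take a basis satisfying \eqref{mink}. By symmetry it is enough to bound $h(\partial_g)$. Let $U$ be the span of $\partial_1,\dots,\partial_{g-1}$. By Hadamard's inequality $h(U)\le\sum_{i<g}h(\partial_i)$, so
\begin{equation}\label{last}
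h(\partial_g)\le h_F(A)+\tfrac g2\log g-h(U).
\end{equation}
We bound $h(U)$ from below. Put $T=\lfloor\kappa/3\rfloor$ and
\[
I=\{\alpha\in\Z_{\ge0}^g:\alpha_1+\dots+\alpha_{g-1}+2\alpha_g<T\},\qquad n=\#I,\qquad\Sigma_i=\sum_{\alpha\in I}\alpha_i .
\]
The formula for the barycentre of a simplex gives $\Sigma_1\sim nT/(g+1)$ and $\Sigma_g\sim nT/(2g+2)$.

Call formal coordinates at $0$ \emph{adapted} if $dz_g$ vanishes on $U$. Fix adapted coordinates over $K$ with $\partial/\partial z_i=\partial_i$ at $0$, and a trivialisation of $M$ extending its rigidification at $0$. By Lemma~\ref{jets}, we can choose $n$ of the sections of Lemma~\ref{basis} so that the determinant $\Delta$ of their Taylor coefficients with indices in $I$ is non-zero.

The ideal generated by the monomials $z^\alpha$ with $\alpha\notin I$ is the same in all adapted coordinates. On the quotient by this ideal, a change of trivialisation acts unipotently. A change of adapted coordinates acts by a block triangular matrix, if we order the monomials first by $\abs\alpha$ and then by $\alpha_g$. The diagonal blocks are the induced maps on $\mathrm{Sym}^{\abs\alpha-\alpha_g}U^\vee\otimes((t_A/U)^\vee)^{\otimes\alpha_g}$. So $\Delta$ is multiplied by $a^{\Sigma_1}b^{\Sigma_g}$, where $a$ and $b$ are the determinants of the changes of basis of $U$ and of $t_A/U$.

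At each place we apply Lemma~\ref{cauchy} to an orthonormal basis whose first $g-1$ vectors span $U$. The product formula for $\Delta$ then gives
\[
0\le\Sigma_1h(U)+\Sigma_g\bigl(h_F(A)-h(U)\bigr)+n\left(T\log(3g)+\frac\kappa5+o(k)\right)+\log n!.
\]
Divide by $nT$ and let $k\to\infty$. As $3/5<\log2$, we obtain
\[
h(U)\ge-h_F(A)-2(g+1)\log(6g).
\]
With \eqref{last} this gives $h(\partial_g)+\log(3g)\le2h_F(A)+(\frac52g+3)\log(6g)\le Z(A)$.
\end{proof}

\section{The proof of the main Theorem}

We first bound the height of a point in terms of an arbitrary polarisation.

\begin{thm}\label{aux}
Let $\oH$ be nef of positive degree on $X$, and let $p\in X$. Let $\phi:X\to A$ be a morphism with $\phi(p)=0$ whose image generates $A$, and let $S\subset X$ be infinite. For every ample class $M$,
\[
\frac{h_{\oH}(p)}{\deg H}\le\frac3{\delta(M)}\sup_{\psi\in\Psi(\phi,S)}\norm\psi_M^2+\frac32\,gZ(A).
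\]
\end{thm}
\begin{proof}
We use induction on $g$. Suppose that $\delta(M|_B)<\delta(M)$ for some $B\neq0$. Then $B\ne A$, and $\delta(M_{A/B})>\delta(M)$ by \eqref{chi}. The pull-back of $M_{A/B}$ is at most $M$. By \eqref{Z}, the statement for $X\to A/B$ and $M_{A/B}$ implies the statement for $\phi$ and $M$.

So we may assume that $M$ is balanced and, by homogeneity, that it is a very ample line bundle. Take the basis of $t_A$ of Proposition~\ref{deriv}. Put $Z=Z(A)$ and $T=\lceil g\kappa/3\rceil$. Use Lemma~\ref{basis} to identify $H^0(A,M^k)$ with $K^n$, where $n=\kappa^g$, and give $K^n$ its standard hermitian structure.

Let $V\subset K^n$ be the space of sections of order at least $T$ at $0$. It is cut out by imposing the conditions $D^\alpha s(0)=0$, for $\abs\alpha<T$, one at a time in order of increasing $\abs\alpha$. Since $(g/3)^g\le g!/3$, there are at most $(\frac13+o(1))n$ conditions. Each is a linear form on the subspace defined by the previous ones. If this form is non-zero, passing to its kernel adds its height to the height of the subspace. By \eqref{lead} and Proposition~\ref{deriv}, the height of the form is at most $TZ+\kappa/5+o(k)$. As $\dim V\ge(\frac23-o(1))n$, inequality \eqref{mink} gives a non-zero $s\in V\otimes\overline\Q$ with
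\[
h(s)\le\frac12\left(TZ+\frac\kappa5\right)+o(k).
\]

Let $\psi$, $\alpha$ and $\eta$ be given by Lemma~\ref{zero}. Applying \eqref{lead} at all points of $\psi(X)$, we get
\[
h(\eta)\le h(s)+\left(T-\frac Tg\right)Z+\frac\kappa5\le\left(\frac32g-1\right)\frac TgZ+\frac{3\kappa}{10}+o(k).
\]
By \eqref{bezout},
\[
\frac Tg\cdot\frac{h_{\oH}(p)}{\deg H}\le k\norm\psi_M^2+h(\eta).
\]
Divide by $T/g\sim k\delta(M)/3$ and let $k\to\infty$. The theorem follows, because $9/10\le Z$.
\end{proof}

We now choose $M$. The result applies to every curve, and also to points which are only close to a subgroup.

\begin{thm}\label{general}
Let $\Ci$ be a curve of degree $d$ in an abelian variety $A'$ with a symmetric ample line bundle $L$. Let $A$ be the abelian subvariety generated by $\Ci-\Ci$, and let $g=\dim A$. Let $B\subset A'$ be an abelian subvariety of dimension at most $r<g$, and put $t=\bigl((12d)^r/\chi(L|_A)\bigr)^{1/(g-r)}$. Then every $P\in\Ci$ satisfies
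\[
\hat h(P)\le12t\left(g^2h(\Ci)+d\,\hat h(P-\pi_BP)\right)+3gZ(A)\,d,
\]
where $\pi_B$ is the $L$-orthogonal projection onto $B$.
\end{thm}
\begin{proof}
Put $\epsilon=1/(12d)$. The proof of Lemma~\ref{jets}, applied to $\Ci-P$, shows that $d\ge\delta(L|_A)/e$. Hence $t\ge\epsilon$. By continuity we may replace $t$ by a slightly larger rational number. Put
\[
M=\epsilon\,\pi_B^*L+t\,(1-\pi_B)^*L,
\]
so that $\epsilon L\le M\le tL$. The Riemann forms of $M$ and $tL$ agree on $t_A\cap t_B^\perp$, which has dimension at least $g-r$. By the minimax principle, at least $g-r$ eigenvalues of $M|_A$ with respect to $L|_A$ equal $t$, and the others are at least $\epsilon$. Therefore
\[
\chi(M|_A)\ge\epsilon^rt^{g-r}\chi(L|_A)\ge1 .
\]

Let $f:X\to\Ci$ be the normalisation and choose $p$ with $f(p)=P$. Put $\oH=f^*\overline L$ and $\phi=f-P:X\to A$. Fix $\mu>h(\Ci)/d$. By \eqref{zhang} the set $S=\{x:\hat h(f(x))\le\mu\}$ is infinite. We have $\norm f_M^2\le t\mu$, and $\hat h_M(f(x))\le t\mu$ for $x\in S$. Because the signs alternate, each $\psi\in\Psi(\phi,S)$ is a sum of at most $g$ terms $\pm f$ or $\pm f(x_i)$ and at most one term $-P$. Thus
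\[
\norm\psi_M^2\le2g^2t\mu+2\hat h_M(P)\le2g^2t\mu+2\epsilon\,\hat h(P)+2t\,\hat h(P-\pi_BP).
\]
Theorem~\ref{aux} gives
\[
\hat h(P)\le6g^2t\,d\mu+\tfrac12\hat h(P)+6td\,\hat h(P-\pi_BP)+\tfrac32gZ(A)\,d .
\]
We conclude by letting $\mu\to h(\Ci)/d$.
\end{proof}

If $\Ci$ is transverse, then $A=A'$. If $P$ has rank at most $r$, then a non-zero multiple of $P$ lies in some $B$ as above, and $\hat h(P-\pi_BP)=0$. This proves Theorem~\ref{main}.

\section{Powers of an elliptic curve}

\subsection{A lower bound for the height of the curve}
The following estimate will absorb the second term of Theorem~\ref{main}.

\begin{propo}\label{lower}
Let $N\ge3$, and let $f_1,\dots,f_N:X\to E$ be morphisms of which no non-trivial $\Z$-linear combination is constant. Put $\oH=\sum_if_i^*\overline{\Oo(O)}$, $d=\deg H$ and $\mu=\oH^2/d$. Then
\[
\mu\ge2^{-22}N^{-13}(432d)^{-\frac2{N-2}}\max\{1,h_F(E)\}.
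\]
\end{propo}

We prepare the proof. For $a\in\Z^N$, the nef bundle $(\sum a_if_i)^*\overline{\Oo(O)}$ is quadratic in $a$. It defines a symmetric bilinear map $\oH(a,b)$ on $\R^N$, with values in adelic $\R$-line bundles. The form $Q(a,b)=\deg H(a,b)$ is rational and positive on non-zero rational vectors, so it is positive definite. From now on, coordinates on $\R^N$ refer to an orthonormal eigenbasis $e_1,\dots,e_N$ of $Q$, with eigenvalues $\lambda_1\ge\dots\ge\lambda_N>0$. Put
\[
\oD(a,b)=\oH(a,b)-\frac{Q(a,b)}d\oH,\qquad\oD_{ij}=\oD(e_i,e_j).
\]
These bundles have degree zero. By the Hodge Index Theorem \cite{YZ}, the quadratic form $-\oD^2$ is non-negative on integrable bundles of degree zero.

For $a\in\Z^N$, Lagrange's identity writes $\abs a^2\oH-\oH(a,a)$ as a sum of nef bundles. Hence
\[
-\oD(a,a)^2\le\frac{2Q(a,a)}d\,\oH(a,a)\cdot\oH\le2\mu\,Q(a,a)\abs a^2 .
\]
By homogeneity and continuity this holds for all real $a$. Taking $a=e_i$ and $a=e_i\pm e_j$, and using the triangle inequality, we find
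\begin{equation}\label{Dij}
-\oD_{ij}^2\le2\mu\lambda_i\qquad(i\le j).
\end{equation}

We may assume that $K$ is totally imaginary and that the bad reduction of $E$ is split multiplicative. In the rest of this subsection $v$ is an infinite or a bad place. Then $E_v^{\rm an}=\mathbb G_m^{\rm an}/q^\Z$; for infinite $v$ we take $q=e^{2\pi i\tau}$ with $\tau$ in the standard fundamental domain. Put $\ell_v=-\log\abs q_v$. At the infinite places $\ell_v\ge\pi\sqrt3>5$. The formula
\[
12h_F(E)=\sum_vn_v\ell_v-\sum_{v\mid\infty}n_v\log\Bigl((2\pi)^{12}(\operatorname{Im}\tau)^6\prod_{m\ge1}\abs{1-q^m}^{24}\Bigr)
\]
(see \cite[Proposition 1.1]{Sil}), in which the logarithms are positive, then gives
\begin{equation}\label{ell}
\sum_vn_v\ell_v\ge5\max\{1,h_F(E)\}.
\end{equation}

Composing the $f_i$ with $w\mapsto\log\abs w_v/\ell_v$ gives a locally harmonic map
\[
y:X_v^{\rm an}\longrightarrow\T=\R^N/\Z^N .
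\]
For finite $v$ we use the Berkovich curve. In that case $y$ factors through a finite metric graph, on which $\ell_vy$ is piecewise affine with slopes in $\Z^N$. Write $\langle dF,dG\rangle$ for the measure $\frac1{2\pi}\nabla F\cdot\nabla G\,d\mathrm{Area}$ if $v$ is infinite, and for $F'G'\,dx$ on the graph if $v$ is finite. The curvature of $\overline{\Oo(O)}$ is the Haar measure of $E(\mathbb C)$, respectively of the skeleton of $E$. Therefore
\[
\sigma_{ij}:=c_1(\oH(e_i,e_j))_v=\ell_v\langle dy_i,dy_j\rangle .
\]
Let $\nu=c_1(\oH)_v/d$, a probability measure, and let $\nu_{ij}=c_1(\oD_{ij})_v=\sigma_{ij}-Q(e_i,e_j)\nu$. By the Cauchy-Schwarz inequality, $\nu_{ij}$ has total variation at most $2\sqrt{\lambda_i\lambda_j}$.

We view a smooth function $u$ on $\T$ as a function on $X_v^{\rm an}$ through $y$, and we denote its partial derivatives by subscripts. Since $y$ is harmonic, the Laplacian of $u$ on $X_v^{\rm an}$ is $\ell_v^{-1}\sum u_{ij}\sigma_{ij}$. It has total mass zero, so
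\begin{equation}\label{stokes}
\int\sum_i\lambda_iu_{ii}\,d\nu=-\sum_{i,j}\int u_{ij}\,d\nu_{ij}.
\end{equation}

Put $\mathcal D(u)=\int\langle du,du\rangle$ and $\mathcal E_{ij,v}=\sup_u\bigl(2\int u\,d\nu_{ij}-\mathcal D(u)\bigr)$. Multiplying the $v$-adic metric of $\oD_{ij}$ by $e^{-u}$ gives an integrable metric (see \cite{ZhAdm} for finite $v$). It adds $n_v(2\int u\,d\nu_{ij}-\mathcal D(u))$ to the self-intersection. So the Hodge Index Theorem gives $\sum_vn_v\mathcal E_{ij,v}\le-\oD_{ij}^2$. Let $\epsilon_v=\max_{i\le j}\mathcal E_{ij,v}/\lambda_i$. Using \eqref{Dij}, and scaling $u$, we get
\begin{equation}\label{energy}
\sum_vn_v\epsilon_v\le N(N+1)\mu,\qquad\abs{\int u\,d\nu_{ij}}^2\le\lambda_i\epsilon_v\mathcal D(u)\quad(i\le j).
\end{equation}

\begin{lem}\label{thin}
Let $\rho=\frac16(432d)^{-1/(N-2)}$. The $\rho$-neighbourhood $\Omega$ of the image of $y$ in $\T$ has volume at most $1/4$.
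\end{lem}
\begin{proof}
Let $y_0$ be in the image. We claim that the preimage of the open ball of radius $\rho$ about $y_0$ has mass at least $\rho^2/3$ for $c_1(\oH)_v$. The image is connected and surjects onto a factor $\R/\Z$, so it has points at every distance at most $\rho$ from $y_0$.

If $v$ is finite, $\ell_v\abs{y'}$ is $0$ or at least $1$. So $c_1(\oH)_v=\ell_v\abs{y'}^2dx\ge\abs{y'}dx$, and the mass is at least $\rho$.

If $v$ is infinite, put $Y=\operatorname{Im}\tau$ and $m=\lceil Y\rceil\le2Y$. In the euclidean metric of $(\mathbb C/(\Z+\tau\Z))^N$ the map to $\T$ is $1/Y$-Lipschitz, and $c_1(\oH)_v$ is the area divided by $Y$. Choose $m$ points of the curve whose images are at distances $0,\rho/m,\dots,(m-1)\rho/m$ from $y_0$. The open balls of radius $R=\rho Y/(2m)<1/2$ about them are embedded and disjoint, and they lie over the given ball. By Lelong's inequality the curve has area at least $\pi R^2$ in each of them. So the mass is at least $m\pi R^2/Y\ge\pi\rho^2/8$, which proves the claim.

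A maximal $2\rho$-separated subset of the image thus has at most $3d/\rho^2$ points. The balls of radius $3\rho$ about them cover $\Omega$. So its volume is at most $3d\rho^{-2}(6\rho)^N=1/4$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{lower}]
Fix $v$. Put $\rho_0^2=\rho^2/(4N)$ and, for $s\ge0$, put $\rho_i^2=\rho_0^2+s\lambda_i$. Let $u=u^{(s)}$ be the convolution of the indicator function of $\Omega$ with the centred Gaussian of covariance $\operatorname{diag}(\rho_1^2,\dots,\rho_N^2)$. By Chebyshev's inequality $u^{(0)}\ge3/4$ on the image of $y$. As $s\to\infty$, the function $u^{(s)}$ tends uniformly to the volume of $\Omega$. Since $\partial u/\partial s=\frac12\sum\lambda_iu_{ii}$, Lemma~\ref{thin} and \eqref{stokes} give
\begin{equation}\label{flow}
1\le\sum_{i,j}\int_0^\infty\abs{\int u_{ij}\,d\nu_{ij}}ds .
\end{equation}

We have $\abs{1_\Omega-\frac12}=\frac12$, and the derivative of multi-index $\beta$ of the standard Gaussian has $L^1$-norm at most $\sqrt{\beta!}$. Hence $\abs{u_{ij}}\le1/(\rho_i\rho_j)$ and $\abs{u_{ijk}}\le2/(\rho_i\rho_j\rho_k)$. As $\lambda_k/\rho_k^2\le1/s$, it follows that
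\[
\ell_v\mathcal D(u_{ij})\le N\sum_k\int u_{ijk}^2\,d\sigma_{kk}\le\frac{4N^2}{s\rho_i^2\rho_j^2}.
\]
Put $b=N\sqrt{\epsilon_v/\ell_v}$. Let $i\le j$ and $w=\sqrt{s\lambda_j}$. The bound for the total variation and \eqref{energy} give
\[
\abs{\int u_{ij}\,d\nu_{ij}}\le\frac{2\sqrt{\lambda_i}}{\rho_i\rho_j}\min\left\{\sqrt{\lambda_j},\frac b{\sqrt s}\right\}\le\frac{2\min\{w,b\}}{s\rho_j}\le\frac{2\sqrt{wb}}{s\max\{\rho_0,w\}}.
\]
Since $ds/s=2\,dw/w$, the integral of the last expression over $s$ is $16\sqrt{b/\rho_0}$. By \eqref{flow} we get $b\ge\rho_0/(256N^4)$, that is
\[
\epsilon_v\ge2^{-18}N^{-11}\rho^2\ell_v .
\]
Now sum over $v$, and use \eqref{energy}, \eqref{ell} and $N+1\le4N/3$.
\end{proof}

\subsection{Proof of Theorem~\ref{elliptic}}
Here $L$ is three times the product principal polarisation. So $\chi(L)=3^N$, and $h_F(E^N)=Nh_F(E)$. Part (1) is then Theorem~\ref{main}.

In part (2) all implied constants are absolute. Projecting $\Ci$ to a factor gives infinitely many points of $E$ with $h_2\le\mu_2(\Ci)+1$. Two of them with distinct abscissae determine $a_4$ and $a_6$ by a linear system. Hence $h_W(a_4)+h_W(a_6)\ll1+\mu_2(\Ci)$. The product formula gives $h_2(x:y:1)\ge\frac12\log2$ for $x\ne0$, so $\mu_2(\Ci)\gg1$. By \eqref{compare} and the standard bound $h_F(E)\ll1+h_W(j_E)$, we obtain $\hat\mu(\Ci)\ll N\mu_2(\Ci)$ and $\max\{1,h_F(E)\}\ll\mu_2(\Ci)$. Part (2) now follows from part (1) and \eqref{zhang}.

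In part (3) we have $N\ge3$. Apply Proposition~\ref{lower} to the coordinates of the normalisation of $\Ci$. Then $d=\frac13\deg\Ci$ and $\mu=h(\Ci)/(3\deg\Ci)$. Since $1+3\log(6N)\le4N$, the second term in part (1) is at most
\[
24N^3\max\{1,h_F(E)\}\deg\Ci\le2^{25}N^{16}(144\deg\Ci)^{\frac2{N-2}}h(\Ci).
\]
Finally $2/(N-2)\le\theta$, because $r\ge2$.\qed

\begin{remark}\label{rankone}
Suppose that $E$ has an endomorphism $\xi\notin\Z$. Then Proposition~\ref{lower} applies to the $2N$ morphisms $f_i,\xi f_i$, and it gives $h(\Ci)\gg_{E,N}(\deg\Ci)^{1-1/(N-1)}$. So in the CM case part (3) also holds for $r=1$, with a constant depending on $E$ and $N$.
\end{remark}

\section{Proof of Theorem~\ref{sharp}}

In this section the implied constants depend only on $N$, and $\theta=r/(N-r)$. Fix a totally real field of degree $N$ and an integral basis. By Dirichlet's Unit Theorem, for every $\sigma\ge1$ there is a unit with $r$ conjugates of absolute value $\asymp\sigma$ and $N-r$ conjugates of absolute value $\asymp\sigma^{-\theta}$. Let $U\in\mathrm{GL}_N(\Z)$ be the matrix of multiplication by this unit. It is diagonal in a real basis independent of $\sigma$. So $\norm U\asymp\sigma$, and $U$ is within $O(\sigma^{-\theta})$ of a real matrix of rank $r$. By density there is a rational matrix $V$ of rank $r$ with $\norm{U-V}\ll\sigma^{-\theta}$.

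Let $\Ci_0\subset E^N$ be the curve cut out by $N-1$ general hyperplanes. Its class $L^{N-1}$ has positive degree on every non-zero nef class, so $\Ci_0$ is transverse. As $U$ is an automorphism of $E^N$, the curve $U\Ci_0$ is transverse too, and
\[
\deg U\Ci_0=U^*L\cdot L^{N-1}=\frac{\operatorname{tr}({}^tUU)}N\deg\Ci_0\asymp\sigma^2 .
\]

Fix a large $\sigma$, and take $P_0\in\Ci_0$ of height $h_0$. By the quasi-equivalence of heights on a curve, $\hat h(UP_0)/h_0$ tends to $\deg U\Ci_0/\deg\Ci_0$ as $h_0\to\infty$. Choose $P\in E^N$ equal to $VP_0$ in $E^N\otimes\Q$. It has rank at most $r$. Put
\[
R=P-UP_0,\qquad\Ci=U\Ci_0+R .
\]
The curve $\Ci$ is transverse and contains $P$. Its degree is $\asymp\sigma^2$ and does not depend on $P_0$. We have $\hat h(R)\ll\sigma^{-2\theta}h_0$, and hence $\hat h(P)\gg\sigma^2h_0$ for large $h_0$.

On the other hand $\hat\mu(\Ci)\le2\hat\mu(U\Ci_0)+2\hat h(R)$. When $h_0$ is large in terms of $\sigma$, $\Ci_0$ and $E$, inequalities \eqref{zhang} and \eqref{compare} give
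\[
\max\{h(\Ci),h_2(\Ci)\}\ll\sigma^{2-2\theta}h_0\ll(\deg\Ci)^{-\theta}\,\hat h(P).
\]
This proves the theorem.\qed

\end{document}
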